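# The free field theorem beyond maximal Δ: sharp rank bounds, stability and additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai, Speicher and Yin proved that an $n$-tuple $X$ in a tracial von Neumann algebra generates the free skew field exactly when $\Delta(X)=n$. We extend their theorem to non-maximal $\Delta$ in three ways. First, we bound the rank defects of every polynomial matrix in terms of $n-\Delta(X)$, with an optimal constant. Second, if $\Delta(X)>n-1$, then $X$ agrees with a tuple generating the free field on a subspace of dimension $1-\sqrt{n-\Delta(X)}$, and this is optimal. Third, $\Delta$ is additive over a partition of $X$ exactly when $X$ has the same rank function as freely independent copies of its parts.

## 1. Introduction

Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state, let $H=L^2(M)$, and let $X=(X_1,\dots,X_n)\in M^n$. The $X_j$ need not be selfadjoint. A *cycle* of $X$ is a tuple of finite rank operators $T_j$ on $H$ with $\sum_j[T_j,X_j]=0$. Write $Z(X)$ for the space of cycles. The invariant of Connes and Shlyakhtenko [CS] is
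$$\Delta(X)=n-\dim_{M\bar\otimes M^{\rm op}}\overline{Z(X)},$$
with closure in the Hilbert–Schmidt norm. For selfadjoint tuples they proved $\delta^*(X)\le\Delta(X)$, where $\delta^*$ is the non-microstates free entropy dimension.

Let $P$ be a matrix over $\mathbb C\langle x\rangle=\mathbb C\langle x_1,\dots,x_n\rangle$. Its inner rank $\rho(P)$ equals its rank over the free field [C]. An $N\times N$ matrix is *full* if $\rho(P)=N$. A *pencil* is a matrix $A=A_0+\sum_jA_jx_j$ with scalar coefficient matrices. We write $\operatorname{rk}$ for the von Neumann rank, normalized by $\operatorname{rk}1_N=N$. Always $\operatorname{rk}P(X)\le\rho(P)$.

### Previous results

**Theorem** (Mai–Speicher–Yin [MSY, Theorem 1.1]). *The following are equivalent:*

- *evaluation at $X$ identifies the free field with the division closure of $\mathbb C\langle X\rangle$ in the affiliated operators;*
- *$A(X)$ is injective for every full square pencil $A$;*
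- *$\operatorname{rk}P(X)=\rho(P)$ for every $P$;*
- *$\Delta(X)=n$.*

We then say that $X$ *generates the free field*. The authors ask how the strong Atiyah property, meaning integrality of all ranks, relates to non-maximal $\Delta$.

Augat, Martin, Shamovich and Tornes [AMST] extended the embedding to meromorphic functions under a stronger maximality hypothesis. They also showed that $\delta^*<\Delta=n$ can occur. Yin [Y] characterized the elements of the division closure when $\Delta=n$.

Without maximality, exact algebraic relations are known to bound entropy-type dimensions from above [J, CN]. Ranks have also been studied for freely independent variables [SS, BBL, ACSY]. In particular, Arizmendi, Cébron, Speicher and Yin [ACSY] proved that free normal variables maximize all ranks among normal tuples with prescribed marginal atoms.

To my knowledge, no general bound on rank defects in terms of $n-\Delta(X)$ was known, nor a characterization by $\Delta$ of the tuples that attain the free ranks.

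### New results

A *linearization* of $P\in M_k(\mathbb C\langle x\rangle)$ is an $N\times N$ pencil
$$A=\begin{pmatrix}L&U\\ W&P_0\end{pmatrix}\quad\text{with}\quad P=P_0-WL^{-1}U,$$
where $L$ is upper triangular of size $N-k$ with ones on the diagonal. Such an $A$ is equivalent to $1_{N-k}\oplus P$ over $\mathbb C\langle x\rangle$. Every $P$ has a linearization (Higman's trick). Let $\ell(P)$ be the least possible $N$.

A $k\times k$ pencil has $\ell=k$. A product of $m$ affine forms has $\ell\le m$, using a bidiagonal $L$. A scalar polynomial has $\ell\le1+\sum_w(\deg w-1)$, summed over its nonconstant monomials.

**Theorem A (sharp rank inequality).** *For every $X\in M^n$ and $P\in M_k(\mathbb C\langle x\rangle)$,*
$$\sum_{\lambda\in\mathbb C}\Big(\rho(P-\lambda)-\operatorname{rk}\big(P(X)-\lambda\big)\Big)^2\le k\,\ell(P)\,\big(n-\Delta(X)\big).$$
*For all $n,k,m\ge1$ and $c\in(0,1/m]$, equality holds for some selfadjoint $X$ with $n-\Delta(X)=c$ and some $P$ with $\ell(P)=km$.*

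For example, if $X$ is selfadjoint and $p$ is a nonconstant selfadjoint polynomial, the spectral measure of $p(X)$ satisfies
$$\sum_\lambda\mu_{p(X)}(\{\lambda\})^2\le\ell(p)\big(n-\Delta(X)\big)\le\ell(p)\big(n-\delta^*(X)\big).$$

**Theorem B (stability).** *For $t\in[0,1)$ the following are equivalent.*

(a) *$\operatorname{rk}A(X)\ge(1-t)\rho(A)$ for every pencil $A$.*

(b) *If $q$ is a projection of trace $1-t$ free from $W^*(X)$, then $qXq$ generates the free field in the corner algebra.*

(c) *Some tracial extension of $M$ contains a projection $q$ of trace $1-t$ and a tuple $X'$ generating the free field, with $X'_jq=X_jq$ for all $j$.*

*These conditions hold whenever $t\ge\sqrt{n-\Delta(X)}$, and this threshold is optimal. If they hold and $X$ is selfadjoint, there is also a selfadjoint $X''$ generating the free field with $\operatorname{rk}(X''_j-X_j)\le2t$. If $M$ is a II$_1$ factor, the operators in (c), and $X''$, can be found in $M$ itself.*

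Now partition $X$ into subtuples $X^1,\dots,X^r$. Let $Y=(Y^1,\dots,Y^r)$ consist of their copies in $W^*(X^1)*\dots*W^*(X^r)$, and put
$$\iota(X)=\sum_i\Delta(X^i)-\Delta(X).$$

**Theorem C (additivity).** *We have $\iota(X)\ge0$, and every square polynomial matrix $P$ satisfies*
$$0\le\operatorname{rk}P(Y)-\operatorname{rk}P(X)\le r\,\ell(P)\sqrt{\iota(X)}.$$
*Moreover, the following are equivalent.*

(i) *$X_j\mapsto Y_j$ extends to an isomorphism of division closures preserving the ranks of all matrices.*

(ii) *$\operatorname{rk}A(X)=\operatorname{rk}A(Y)$ for every pencil $A$.*

(iii) *$\operatorname{rk}P(X)=\operatorname{rk}P(Y)$ for every polynomial matrix $P$.*

(iv) *$\Delta(X)=\sum_i\Delta(X^i)$.*

*If these hold and each $X^i$ has the strong Atiyah property, then so does $X$.*

The theorem of [MSY] is the case of Theorem C in which each block is a single operator with $\Delta(X_i)=1$. Then (iv) reads $\Delta(X)=n$, and $\operatorname{rk}P(Y)=\rho(P)$ by Theorem A. For blocks $(X_i,X_i^*)$, the left inequality gives the comparison of $*$-polynomial ranks conjectured in [ACSY, §1.1]. The constant in Theorem C is not claimed to be optimal.

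The main new tool is Lemma 4, which bounds the dimension of a space of cycles by slicing it with a continuous family of free projections. The correspondence between cycles and pencils, and the use of a minimal singular pencil, come from [MSY]. Lemma 2 uses the dual operator of Voiculescu's liberation theory [V], in the spirit of the trace arguments of [L, CS, Y].

## 2. Modules and cycles

The letters $E,F$ denote finite-dimensional Hilbert spaces. A *module* is a closed subspace $K\subset E\otimes H$ invariant under the commutant $M'$. Its projection lies in $\operatorname{End}(E)\otimes M$, and $\dim K$ is the value of $\operatorname{Tr}\otimes\tau$ on that projection. For $b\in\operatorname{Hom}(E,F)\otimes M$ we have rank–nullity:
$$\dim K=\dim(K\cap\ker b)+\dim\overline{bK}.$$
It has the following consequence:
$$\text{if }L\subset\overline{bK}\text{ is a module, then }b(K\cap b^{-1}L)\text{ is dense in }L.\tag{1}$$
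Indeed, applying rank–nullity to $b$ and to $(1-P_L)b$ gives $\dim(K\cap b^{-1}L)=\dim(K\cap\ker b)+\dim L$.

When we enlarge $M$, we replace each module by the range of the same projection and keep its name. This preserves dimensions, kernels, closed images, intersections and closed spans.

We identify the Hilbert–Schmidt operators with $H\otimes\bar H=L^2(M\bar\otimes M^{\rm op})$, by $f\otimes\bar e=\langle\cdot,e\rangle f$. The same terminology applies there, and $\dim(K\otimes\bar L)=\dim K\dim L$, where $\bar L$ is the conjugate space. The space $\overline{Z(X)}$ is a module, since cycles are preserved by $T\mapsto uTv$ for $u,v\in M'$.

For a subspace $E'\subset E$, put $K[E']=K\cap(E'\otimes H)$. The *support* of a subset of $E\otimes H$ is the smallest $E'$ such that the subset lies in $E'\otimes H$. For $w\in E$, write $w^*f\in H$ for the coordinate of $f\in E\otimes H$ along $w$.

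For $f,e\in E\otimes H$, define the finite rank operator
$$f\boxtimes e=\sum_af_a\otimes\bar e_a,$$
using coordinates in any orthonormal basis of $E$. Then
$$f\boxtimes e=0\iff\operatorname{supp}f\perp\operatorname{supp}e.\tag{2}$$
To see this, note that $\operatorname{supp}f$ is spanned by the vectors $(\langle f_a,h\rangle)_a$ with $h\in H$. The matrix coefficients of $f\boxtimes e$ are the inner products of these with the corresponding vectors for $e$.

Let $A$ be a pencil from $E$ to $F$, and let $f\in E\otimes H$ and $e\in F\otimes H$. Put $T_j=f\boxtimes A_j^*e=(A_jf)\boxtimes e$. Direct expansion gives
$$\sum_j[T_j,X_j]=f\boxtimes A(X)^*e-A(X)f\boxtimes e.\tag{3}$$
So $T$ is a cycle if $f\in\ker A(X)$ and $e\in\ker A(X)^*$.

**Lemma 1.** *Every nonzero cycle arises in this way, with $\operatorname{supp}f=E$ and $\operatorname{supp}e=F$. In particular, $\Delta(X)$ is unchanged when $M$ is enlarged.*

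*Proof.* Put $T_0=-\sum X_jT_j=-\sum T_jX_j$. Choose linearly independent families $(f_b)$ and $(e_a)$ such that $T_j=\sum(A_j)_{ab}f_b\otimes\bar e_a$ for $0\le j\le n$. The two expressions for $T_0$ say that $A(X)f\boxtimes e=0$ and $f\boxtimes A(X)^*e=0$. By (2), $A(X)f=0$ and $A(X)^*e=0$.

Thus $\overline{Z(X)}$ is the closed span, over all pencils $A$, of the images of $\ker A(X)\otimes\overline{\ker A(X)^*}$ under scalar matrices determined by $A$. This description is unaffected by enlarging $M$. ∎

## 3. Slicing by free projections

**Lemma 2.** *Suppose $M=M_1*M_2$. Let $\mathcal C_i$ be the span of the commutators $[T,a]$ with $T$ of finite rank and $a\in M_i$. Then $\mathcal C_1\cap\mathcal C_2=0$.*

*Proof.* Let $\Omega$ be the trace vector. Let $D$ be the projection onto the closed span of the reduced words whose last letter lies in $M_2$. Then $D$ commutes with $M_1$, and $D+P_\Omega$ commutes with $M_2$.

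For $R\in\mathcal C_1\cap\mathcal C_2$, it follows that $\operatorname{Tr}(RD)=\operatorname{Tr}(R(D+P_\Omega))=0$. Hence $\langle R\Omega,\Omega\rangle=0$. The same holds for $uRv$ with $u,v\in M'$. Since $\Omega$ is cyclic for $M'$, we get $R=0$. ∎

We also use the following elementary fact. A finite rank operator commuting with a selfadjoint $S$ lies in $\sum_\lambda\ker(S-\lambda)\otimes\overline{\ker(S-\lambda)}$. In particular, it vanishes if $S$ is semicircular.

Put
$$\widetilde M=M*L^\infty[0,1],\qquad\widetilde H=L^2(\widetilde M),\qquad p_t=1_{[0,t]},\qquad q_t=1-p_t.$$
Let $K\subset E\otimes H$ be a module. After extending it to $\widetilde M$, define
$$K_t=K\cap(E\otimes q_t\widetilde H),\qquad E_t=\operatorname{supp}K_t\qquad(0\le t\le1).$$
The spaces $E_t$ decrease with $t$, so they are constant on each of finitely many intervals. They play the role of a Harder–Narasimhan filtration.

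**Lemma 3.** *The space $p_tK[E_t]$ is dense in $E_t\otimes p_t\widetilde H$, and*
$$\dim K[E_t]=\dim K_t+t\dim E_t.\tag{4}$$
*For $0\le\nu\le\dim K$,*
$$\int_0^1\big(\dim K[E_t]-\nu\big)_+\,dt\ge\frac{(\dim K-\nu)^2}{\dim E}.\tag{5}$$

*Proof.* Suppose $e\in E_t\otimes p_t\widetilde H$ is orthogonal to $p_tK[E_t]$, and hence to $K[E_t]$. The projection $b$ onto $K[E_t]^\perp$ has entries in $M$. For $f\in K_t$ we have both
$$f\boxtimes e=f\boxtimes b^*e-bf\boxtimes e\qquad\text{and}\qquad f\boxtimes e=[f\boxtimes e,p_t].$$
By (3), the first expression is a sum of commutators with entries of $b$. Lemma 2 gives $f\boxtimes e=0$. Since $K_t$ has support $E_t$, (2) gives $e=0$. This proves density, and (4) follows from rank–nullity for $p_t$ on $K[E_t]$.

Let $\phi(t)=\dim K_t$ and $N=\dim E$. For $s<t$, the module $K_t$ is the kernel of $p_t-p_s$ on $K_s$. So $\phi$ is $N$-Lipschitz, with $\phi(0)=\dim K$ and $\phi(1)=0$. By (4), outside a finite set we have $\phi'(t)=-\dim E_t$, and therefore $\dim K[E_t]=\phi(t)-t\phi'(t)$.

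Put $\psi=(\phi-\nu)_+$. The integrand in (5) is at least $\psi-t\psi'$ almost everywhere. Integration by parts gives
$$\int_0^1(\psi-t\psi')\,dt=2\int_0^1\psi\,dt\ge2\int_0^1(\dim K-\nu-Nt)_+\,dt=\frac{(\dim K-\nu)^2}{N}.\qquad∎$$

For $g=(g_1,\dots,g_m)\in(E\otimes\widetilde H)^m$, interpret $f\boxtimes g$ and $w^*g$ componentwise.

**Lemma 4 (slicing).** *Let $K^\lambda\subset E^\lambda\otimes H$ be finitely many modules, extended to $\widetilde M$. Let $\mathcal Z$ be a module of $m$-tuples of Hilbert–Schmidt operators on $\widetilde H$. Suppose that for each $\lambda$ and each subspace $E'\subset E^\lambda$ we are given an $\widetilde M'$-invariant linear space $G^\lambda(E')\subset(E'\otimes\widetilde H)^m$ such that*
$$f\boxtimes g\in\mathcal Z\qquad\text{for all }f\in K^\lambda[E'],\ g\in G^\lambda(E').$$
*Let $V_t\subset\widetilde H^m$ be the closed span, over all $\lambda$, of the vectors $w^*g$ with $w\in E_t^\lambda$ and $g\in G^\lambda(E_t^\lambda)$. Then*
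$$\dim\mathcal Z\ge\int_0^1\dim V_t\,dt.$$

*Proof.* Put $\mathcal Z_s=\{T\in\mathcal Z:p_sT=0\}$. For $s<t$, left multiplication by $p_t$ on $\mathcal Z_s$ has kernel $\mathcal Z_t$.

Take $w\in E^\lambda_t$, $g\in G^\lambda(E_t^\lambda)$ and $h\in(p_t-p_s)\widetilde H$. By Lemma 3 and (1), there are $f_i\in K^\lambda[E_t^\lambda]$ with $p_sf_i=0$ and $p_tf_i\to w\otimes h$. Then $f_i\boxtimes g\in\mathcal Z_s$, and
$$p_t(f_i\boxtimes g)\longrightarrow h\otimes\overline{w^*g}.$$
Thus the closure of $p_t\mathcal Z_s$ contains $(p_t-p_s)\widetilde H\otimes\bar V_t$. By rank–nullity,
$$\dim\mathcal Z_s-\dim\mathcal Z_t\ge(t-s)\dim V_t.$$
Sum this over a partition of $[0,1]$ and let the mesh tend to zero. The Riemann sums converge because $\dim V_t$ is a step function. ∎

## 4. Proof of Theorem A

The next lemma will bound $\dim V_t$ from below. Its conclusion does not depend on the degree of $Q$, which lets us treat all eigenvalues at once.

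**Lemma 5.** *Let $V\subset H^n$ be a module, and let $\Pi=(\Pi_{jl})$ be the projection onto $V^\perp$. Adjoin a free semicircular family $S_1,\dots,S_n$, free from $M$, and put*
$$\widehat X_j=X_j+\sum_l\Pi_{jl}S_l.$$
*Then every $Q\in M_k(\mathbb C\langle x\rangle)$ satisfies*
$$\dim\ker Q(\widehat X)\le k-\rho(Q)+k\dim V.$$

*Proof.* Work in $M*W^*(S)$, whose $L^2$-space we again call $H$. Put $v=\dim V$ and $d=\dim\ker Q(\widehat X)$. We may assume $v<1$ and $d>0$.

Let $A$ be a linearization of $Q$ of size $N$. Put $E'=\operatorname{supp}\ker A(\widehat X)$ and $B=A|_{E'}$. Then $\ker B(\widehat X)$ has dimension $d$ and support $E'$.

*Step 1: a constraint on the cokernel.* For $f\in\ker B(\widehat X)$ and $e\in\ker B(\widehat X)^*$, the operators $T_j=f\boxtimes B_j^*e$ form a cycle of $\widehat X$. Using $[T,ab]=[Ta,b]+[bT,a]$, we obtain
$$0=\sum_j[T_j,X_j]+\sum_{j,l}[S_lT_j,\Pi_{jl}]+\sum_l\Big[\sum_jT_j\Pi_{jl},\,S_l\Big].$$
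Apply Lemma 2 with $M_2=W^*(S_l)$. It shows that $\sum_jT_j\Pi_{jl}$ commutes with $S_l$, so this finite rank operator is zero. It equals $f\boxtimes\sum_j\Pi_{lj}B_j^*e$. Varying $f$ and using (2), we get $\sum_j\Pi_{lj}B_j^*e=0$ for all $l$. Equivalently,
$$\big((A_jw)^*e\big)_{j=1}^n\in V\qquad\text{for all }w\in E',\ e\in\ker B(\widehat X)^*.\tag{6}$$

*Step 2: counting dimensions.* Choose a basis $w_1,\dots,w_s$ of $E'$ whose last nonzero coordinates occur at positions $m_1<\dots<m_s$. Put $F_0=0$ and
$$F_i'=F_{i-1}+\operatorname{span}(A_1w_i,\dots,A_nw_i),\qquad F_i=F_i'+\mathbb CA_0w_i.$$
Suppose $m_i\le N-k$. Then row $m_i$ of $A$ begins with $m_i-1$ zeros followed by the constant $1$. So the $m_i$-th coordinate vanishes on $F_i'$ but not on $A_0w_i$, and $F_i\ne F_i'$. This applies to at least $s-k$ indices. Therefore
$$\sum_i\dim(F_i'/F_{i-1})\le\dim F_s-s+k.\tag{7}$$

Let $C=\ker B(\widehat X)^*\cap(F_s\otimes H)$. The range of $B(\widehat X)$ lies in $F_s\otimes H$, so $\dim C=\dim F_s-s+d$. Put $C_i=C[F_i^\perp]$, so that $C_0=C$ and $C_s=0$.

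By (6), the map $e\mapsto((A_jw_i)^*e)_{j=1}^n$ sends $C_{i-1}$ into $V$. Its kernel is $C_i$, because
$$(A_0w_i)^*e=-\sum_{j\ge1}\widehat X_j^*(A_jw_i)^*e.$$
The map is zero if $F_i'=F_{i-1}$. So in all cases $\dim C_{i-1}-\dim C_i\le v\dim(F_i'/F_{i-1})$. Summing and using (7) gives
$$d\le(1-v)(s-\dim F_s)+vk.$$
Finally, $A$ maps $E'$ into $F_s$, so $N-k+\rho(Q)=\rho(A)\le\dim F_s+N-s$. Hence $s-\dim F_s\le k-\rho(Q)$, and the lemma follows. ∎

**The inequality.** Let $A$ be a linearization of $P$ of size $N=\ell(P)$, and fix a finite set $\Lambda\subset\mathbb C$. For $\lambda\in\Lambda$, the pencil $A^\lambda=A-\lambda(0\oplus1_k)$ linearizes $P-\lambda$. Put
$$K^\lambda=\ker A^\lambda(X),\qquad\nu_\lambda=k-\rho(P-\lambda).$$
Then $\dim K^\lambda-\nu_\lambda=\rho(P-\lambda)-\operatorname{rk}(P(X)-\lambda)\ge0$.

Work in $\widetilde M$. For $E'\subset\mathbb C^N$ and $B=A^\lambda|_{E'}$, set
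$$G^\lambda(E')=\{(B_j^*e)_{j=1}^n:e\in\ker B(X)^*\}.$$
By (3), Lemma 4 applies with $\mathcal Z=\overline{Z(X)}$. It gives
$$n-\Delta(X)\ge\int_0^1\dim V_t\,dt.\tag{8}$$

Fix $t$, and form $\widehat X$ as in Lemma 5, with $\widetilde M$ and $V_t$ in place of $M$ and $V$. Let $B=A^\lambda|_{E_t^\lambda}$. By the definition of $V_t$, each operator $\sum_j\Pi_{lj}B_j^*$ vanishes on $\ker B(X)^*$. Since
$$B(\widehat X)^*=B(X)^*+\sum_lS_l\sum_j\Pi_{lj}B_j^*,$$
we get $\ker B(X)^*\subset\ker B(\widehat X)^*$. Thus $\operatorname{rk}B(\widehat X)\le\operatorname{rk}B(X)$, and
$$\dim K^\lambda[E_t^\lambda]=\dim\ker B(X)\le\dim\ker B(\widehat X)\le\dim\ker(P(\widehat X)-\lambda).$$

For $\Lambda'\subset\Lambda$, take $Q=\prod_{\lambda\in\Lambda'}(P-\lambda)$. The kernel of $Q(\widehat X)$ is the direct sum of the corresponding eigenspaces of $P(\widehat X)$. The same decomposition over the free field gives $k-\rho(Q)=\sum_{\lambda\in\Lambda'}\nu_\lambda$. Lemma 5 therefore yields
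$$\sum_{\lambda\in\Lambda'}\big(\dim K^\lambda[E_t^\lambda]-\nu_\lambda\big)\le k\dim V_t.$$
For each $t$, choose $\Lambda'$ to consist of the indices whose term is positive. Integrating and using (5) and (8), we obtain
$$\frac1N\sum_{\lambda\in\Lambda}(\dim K^\lambda-\nu_\lambda)^2\le k\big(n-\Delta(X)\big).$$
Taking the supremum over $\Lambda$ proves the inequality.

**Equality.** Put $a=\sqrt{c/m}$, so that $ma\le1$. Let $X_1$ be selfadjoint with atoms of mass $a$ at $1,\dots,m$ and no other atoms. Let $X_2,\dots,X_n$ be semicircular, with all the $X_j$ free.

By Lemma 2, every cycle satisfies $[T_j,X_j]=0$ for each $j$. Hence $n-\Delta(X)\le ma^2$. The matrix $P=\prod_{i=1}^m(x_1-i)\,1_k$ is full, with $\ell(P)\le km$ and $\dim\ker P(X)=kma$. So the left side of the inequality is at least $(kma)^2$, while its right side is at most $k\cdot km\cdot ma^2=(kma)^2$. All these bounds are therefore equalities. ∎

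## 5. Proof of Theorem C

Let $I_i$ be the index set of the block $X^i$. Define
$$\partial_iT=\sum_{j\in I_i}[T_j,X_j],\qquad\partial=(\partial_1,\dots,\partial_r).$$
The kernel of $\partial$ on $\overline{Z(X)}$ contains $\bigoplus_i\overline{Z(X^i)}$. Rank–nullity gives
$$0\le\dim\overline{\partial Z(X)}\le\iota(X).\tag{9}$$
If $\partial Z(X)=0$, then $Z(X)=\bigoplus_iZ(X^i)$. Hence $\iota(X)=0$ if and only if $\partial Z(X)=0$. In particular, $\iota(Y)=0$ by Lemma 2.

Write an $N\times N$ pencil as $A=A^1+\dots+A^r$, where $A^i$ involves only variables from block $i$. Consider the space
$$E=\Big\{(z,y_1,\dots,y_r)\in(\mathbb C^N)^{r+1}:\sum_iy_i=0\Big\},$$
which has dimension $rN$. Define pencils $B^i$ from $E$ to $\mathbb C^N$ by $B^i(z,y)=A^iz-y_i$. For subspaces $E'\subset E$, put
$$\chi(E')=\dim E'-\sum_i\operatorname{rk}\big(B^i(X^i)|_{E'}\big),\qquad\nu(A)=\sup_{E'}\chi(E')\ge0.$$
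The number $\nu(A)$ depends only on the rank functions of the separate blocks.

**Proposition 6.** *We have*
$$\nu(A)\le\dim\ker A(X)\le\nu(A)+rN\sqrt{\iota(X)}.$$
*In particular, $\dim\ker A(Y)=\nu(A)$.*

*Proof.* Let $K=\bigcap_i\ker B^i(X)\subset E\otimes H$. Projection to the first coordinate maps $K$ bijectively onto $\ker A(X)$, so the two have equal dimension.

Work in $\widetilde M$. Fix $E'\subset E$, write $b_i=B^i(X)|_{E'}$, and put
$$G(E')=\Big\{(b_i^*e_i)_{i=1}^r:e_i\in\mathbb C^N\otimes\widetilde H,\ \sum_ib_i^*e_i=0\Big\}.$$
By (1), the closure of $G(E')$ is the kernel of the summation map on $\bigoplus_i\overline{\operatorname{ran}b_i^*}$. The closed image of that map is the orthogonal complement of $K[E']$ in $E'\otimes\widetilde H$. Therefore
$$\dim\overline{G(E')}=\dim K[E']-\chi(E').\tag{10}$$
Since the left side is nonnegative, $\nu(A)\le\dim K$.

Take $f\in K[E']$ and $g=(b_i^*e_i)_i\in G(E')$. For $j\in I_i$, set $T_j=(B^i_jf)\boxtimes e_i$. By (3), $\partial_iT=f\boxtimes g_i$. These operators sum to zero, so $T$ is a cycle and $f\boxtimes g\in\partial Z(X)$.

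Lemma 4 now applies with $\mathcal Z=\overline{\partial Z(X)}$. Since $G(E_t)\subset E_t\otimes V_t$, equation (10) gives
$$rN\dim V_t\ge\big(\dim K[E_t]-\nu(A)\big)_+.$$
By (9) and (5),
$$\iota(X)\ge\int_0^1\dim V_t\,dt\ge\frac{(\dim K-\nu(A))^2}{(rN)^2}.$$
The last assertion follows by applying the result to $Y$. ∎

Applying Proposition 6 to a linearization proves the inequality in Theorem C, and hence (iv)⇒(iii). Rectangular matrices are handled by padding with zeros. If every block has the strong Atiyah property, then every $\chi(E')$ is an integer, and so is $\nu(A)$. This proves the last assertion of the theorem. The implications (i)⇒(iii)⇒(ii) are trivial, so two implications remain.

**(ii)⇒(iv).** Represent a nonzero cycle $T$ of $X$ as in Lemma 1, by a pencil $A$ from $E$ to $F$ and vectors $f,e$ of full support.

For another pencil $A'$, the inclusion $\ker A(X)\subset\ker A'(X)$ is equivalent to
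$$\operatorname{rk}\begin{pmatrix}A(X)\\A'(X)\end{pmatrix}=\operatorname{rk}A(X).$$
Inclusions between kernels of adjoints are expressed in the same way using block rows. By (ii), all such inclusions hold for $X$ exactly when they hold for $Y$. Taking $A'$ constant shows that $\ker A(Y)$ and $\ker A(Y)^*$ have supports $E$ and $F$.

Fix $i$ and put $A^i=\sum_{j\in I_i}A_jx_j$. Since $\iota(Y)=0$, equation (3) gives
$$f'\boxtimes A^i(Y)^*e'=A^i(Y)f'\boxtimes e'$$
for all $f'\in\ker A(Y)$ and $e'\in\ker A(Y)^*$. By (2), the support $\Gamma\subset E\oplus F$ of the vectors $(f',A^i(Y)f')$ is orthogonal to the support $\Gamma'$ of the vectors $(A^i(Y)^*e',-e')$.

The space $\Gamma$ projects onto $E$, and $\Gamma'$ projects onto $F$. Counting dimensions, $\Gamma$ is the graph of a linear map $\beta:E\to F$, and $\Gamma'=\{(\beta^*y,-y):y\in F\}$. Thus
$$\ker A(Y)\subset\ker(A^i(Y)-\beta),\qquad\ker A(Y)^*\subset\ker(A^i(Y)-\beta)^*.$$
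The same inclusions hold for $X$. Applying (3) to $A^i-\beta$ gives $\partial_iT=0$. Hence $\iota(X)=0$.

**(iii)⇒(i).** This is the usual linearization argument; compare [ACSY]. Let $\mathcal D$ be the division closure of the algebra generated by the pairs $(X_j,Y_j)$ in the product of the two algebras of affiliated operators. It lies in the rational closure [C, §7.1]. So every matrix over $\mathcal D$ has the form
$$\big(uP(X)^{-1}v,\ uP(Y)^{-1}v\big)$$
with scalar matrices $u,v$ and a polynomial matrix $P$, say of size $N$. The Schur complement formula gives
$$\operatorname{rk}\big(uP(X)^{-1}v\big)=\operatorname{rk}\begin{pmatrix}P(X)&v\\u&0\end{pmatrix}-N.$$
By (iii), the two components have equal rank.

Consequently both coordinate projections are injective on $\mathcal D$, and an element of $\mathcal D$ is invertible as soon as one component is. The images of $\mathcal D$ are therefore division closed. By minimality of $\mathcal D$, they are the division closures of $\mathbb C\langle X\rangle$ and $\mathbb C\langle Y\rangle$. This proves (i). ∎

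## 6. Proof of Theorem B

**The threshold.** A pencil $A$ has a full square submatrix of size $\rho(A)$. Applying Theorem A to that submatrix gives
$$\operatorname{rk}A(X)\ge\big(1-\sqrt{n-\Delta(X)}\big)\rho(A).$$
In the equality example with $k=m=1$, condition (a) fails for every $t<\sqrt{n-\Delta(X)}$.

By [MSY], condition (b) is equivalent to
$$\operatorname{rk}(qA(X)q)=N(1-t)\quad\text{for all $N$ and all full $N\times N$ pencils }A.\tag{11}$$

**(a)⇒(b).** We may take $q=q_t\in\widetilde M$; put $p=1-q$. Suppose (11) fails, and choose a counterexample $A$ of least size $N$. The modules
$$K=\{f\in\mathbb C^N\otimes q\widetilde H:qA(X)f=0\},\qquad C=\{e\in\mathbb C^N\otimes q\widetilde H:qA(X)^*e=0\}$$
have equal positive dimension.

Both have support $\mathbb C^N$. Indeed, suppose $K$ had a proper support $E'$. Since $A|_{E'}$ has rank $\dim E'$ over the free field, some $\dim E'$ of its rows would form a smaller counterexample. The argument for $C$ exchanges rows and columns.

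For $f\in K$ and $e\in C$, put $g=A(X)f$ and $g'=A(X)^*e$. Both lie in $\mathbb C^N\otimes p\widetilde H$, so
$$f\boxtimes g'-g\boxtimes e=[\,f\boxtimes g'+g\boxtimes e,\ p\,].$$
By (3), the left side is a sum of commutators with the $X_j$. By Lemma 2 it vanishes. Multiplying on the left by $p$ gives $g\boxtimes e=0$. Since $C$ has full support, $g=0$.

Thus $\ker A(X)\cap(\mathbb C^N\otimes q\widetilde H)=K$, which has full support. Applying (4) to the module $\ker A(X)$ gives
$$\dim\ker A(X)=\dim K+tN>tN.$$
This contradicts (a).

**(b)⇒(c).** Let $q$ be any projection satisfying (11), and put $p=1-q$. If $p=0$, take $X'=X''=X$. Otherwise choose a selfadjoint tuple $W$ generating the free field in the corner with unit $p$. After enlarging the algebra, we can take $W=pSp$ for a free semicircular family $S$ free from $p$; this compression is again a free semicircular family, up to scaling. Set
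$$X'_j=X_jq+W_j,\qquad X''_j=qX_jq+W_j.$$
For a full square pencil $A$, both $A(X')$ and $A(X'')$ are block triangular, with injective diagonal blocks $qA(X)q$ and $A(W)$. So both tuples generate the free field. Moreover $X'_jq=X_jq$, and
$$X''_j-X_j=p(W_j-X_j)-qX_jp$$
has rank at most $2t$. The tuple $X''$ is selfadjoint if $X$ is.

**(c)⇒(a).** For a full $N\times N$ pencil $A$,
$$\operatorname{rk}A(X)\ge\operatorname{rk}(A(X)q)=\operatorname{rk}(A(X')q)=N(1-t).$$
The general case follows by passing to a full submatrix.

**Staying inside a II$_1$ factor.** Suppose $M$ is a II$_1$ factor and (b) holds. It suffices to find $q\in M$ satisfying (11), and a selfadjoint tuple $W$ generating the free field in $pMp$.

We use Popa's theorem [P]: if $B$ is a separable von Neumann subalgebra of a II$_1$ factor $M$, then the ultrapower $M^\omega$ contains a Haar unitary free from $B$. We also use the formula
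$$\operatorname{rk}b=\sup_{\varepsilon>0}(\operatorname{Tr}\otimes\tau)\big(b^*b(\varepsilon+b^*b)^{-1}\big).$$
It shows that rank is lower semicontinuous for $\|\cdot\|_2$ on bounded sets. It also gives $\operatorname{rk}b\le\lim_\omega\operatorname{rk}b_m$ when $b=(b_m)$ is a matrix over $M^\omega$.

The full $N\times N$ pencils are those with $\operatorname{rk}A(S)>N-1$, for a free semicircular family $S$. They form an open subset of a finite-dimensional space, hence a countable union of compact sets $\mathcal K$.

The projections of trace $1-t$ in $M$ form a complete metric space under $\|\cdot\|_2$. By lower semicontinuity and compactness, its subset
$$O(\mathcal K,\varepsilon)=\{q:\operatorname{rk}(qA(X)q)>N(1-t)-\varepsilon\text{ for all }A\in\mathcal K\}$$
is open. We claim that it is dense.

Fix a projection $q_0$ of trace $1-t$. Popa's theorem and functional calculus give a unitary $u\in M^\omega$ that has no eigenvalues, is free from $W^*(X,q_0)$, and is as close to $1$ as we wish. The rank of a Laurent polynomial matrix at any unitary without eigenvalues is its rank over $\mathbb C(z)$. Apply Proposition 6 to the free blocks $(X,q_0)$ and $(u,u^*)$. It shows that all polynomial matrices in $(X,q_0,u,u^*)$ have the same ranks as they would if $u$ were a Haar unitary. In that case $uq_0u^*$ would be free from $W^*(X)$. Hence $uq_0u^*$ satisfies (11).

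Lift $u$ to unitaries $u_m\in M$. Then $u_mq_0u_m^*\in O(\mathcal K,\varepsilon)$ for $\omega$-almost all $m$. Otherwise there would be violating pencils $A^{(m)}\in\mathcal K$, and their limit along $\omega$ would violate (11) for $uq_0u^*$. This proves density. Baire's theorem now gives $q\in M$ satisfying (11).

Finally, apply the same Baire argument to $n$-tuples of selfadjoint contractions in the II$_1$ factor $pMp$, with its normalized trace. The open conditions are now $\operatorname{rk}A(W)>N-\varepsilon$ for all $A\in\mathcal K$.

For density, fix a tuple $W^0$ and a standard semicircular element $s\in pMp$. In the ultrapower, choose a Haar unitary $u$ free from $W^*(W^0,s)$. Then the $S_j=u^jsu^{-j}$ form a free semicircular family free from $W^0$. For $0<\eta<1$, consider the tuple
$$(1-\eta)W^0+\tfrac\eta2S.$$
By Lemma 2, each of its cycles satisfies $[T_j,S_j]=0$ for all $j$, and is therefore zero. So this tuple generates the free field. Lifting it to selfadjoint contractions proves density as before, and Baire's theorem supplies $W$. ∎

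Theorem B also controls rational functions.

**Corollary 7.** *Let $f=uA^{-1}v$ be a nonconstant rational function, where $u,v$ are scalar vectors and $A$ is an $N\times N$ pencil with $A(X)$ injective. Then every eigenspace of $f(X)$ has dimension at most $N\sqrt{n-\Delta(X)}$.*

*Proof.* We may assume $t=\sqrt{n-\Delta(X)}<1$. Take $X'$ as in Theorem B(c). Then $f(X')-\lambda$ is invertible as an affiliated operator for every $\lambda\in\mathbb C$, while
$$f(X)-f(X')=uA(X)^{-1}\big(A(X')-A(X)\big)A(X')^{-1}v$$
has rank at most $Nt$. ∎
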